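# Optimal Deterministic Neighbor Discovery with Unknown and Unequal Duty Cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two radios with unsynchronized clocks sleep most of the time and must find each other. Each follows a schedule determined by its own duty cycle, without knowing the duty cycle of the other. For duty cycles $\delta_1,\delta_2$, the worst-case latency is at least $1/(\delta_1\delta_2)$ slots, and known protocols exceed this by a factor of about two or more. We show that, for duty cycles at most a small $\bar\delta$, the best factor lies between $1+\Omega(\bar\delta^{2/3})$ and $1+O(\bar\delta^{19/59})$. The optimal constant is therefore $1$. The optimal constants are also derived for unaligned slots, for slotless radios, and for nodes that harvest energy.

## I. Introduction

Before two low-power radios can communicate, they must be *on* at the same time. Arranging this without a common clock is the neighbor discovery problem. Its basic trade-off is between the duty cycle, the fraction of time a radio is *on*, and the worst-case latency. Quorum schedules [1] gave an early guarantee for equal duty cycles $\delta$. Zheng, Hou and Sha [2] showed that about $1/\delta^2$ slots are then necessary, and that perfect difference sets attain this bound.

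In practice, nodes have different energy supplies and choose their duty cycles on their own. One family of schedules must then serve every pair of duty cycles, equal or not. Counting gives the lower bound $1/(\delta_1\delta_2)$, and a protocol can be measured by the factor by which it exceeds this bound at small duty cycles. The factor is $4$ for Disco with balanced primes [3] and $9/4$ for U-Connect [4]. Searchlight [5] attains $2$ for equal duty cycles, but restricts unequal ones to a geometric sequence. Later work refined the set of supported duty cycles [6], or combined designs to support a few prescribed ones [7]–[9]. For freely chosen duty cycles and aligned slots, we know of no factor below $9/4$.

Kindt and Chakraborty [10] derived bounds that also cover slotless protocols. Their result for unequal duty cycles assumes that each device knows the configuration of the other. They left open how much is lost when it does not. In this paper we show that nothing is lost to first order.

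To see the difficulty, consider the two standard tools. Waking up every $p$ slots, for a prime $p$, is optimal against a node that uses a different prime, but fails against a node that uses the same one. A perfect difference set is optimal against a copy of itself, but need not be efficient against a set of another size. Running both mechanisms side by side divides the energy between them, and loses a constant factor.

We instead use a difference set to select a pair of primes. One difference set, common to all duty cycles, splits each schedule into many arithmetic progressions. Every clock offset aligns two progressions with different indices, and these always carry different primes. Both tools are classical, and attaching different subgroups to different cosets also underlies McFarland's difference sets [11]. Their combination here gives the factor $1+O(\bar\delta^{19/59})$.

Next, we show that there is a real loss at second order. If the two duty cycles are known in advance, the factor can be $1+O(\delta)$. We prove that a protocol serving just the two duty cycles $\delta$ and $\delta/4$ already has factor $1+\Omega(\delta^{2/3})$. The proof extracts a finite linear space from any nearly perfect pair of schedules.

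Finally, we carry the first-order result over to unaligned slots, to the slotless model of [10], and to energy harvesting nodes whose duty cycles change at run time. For harvesting nodes, protocols such as [12], [13] are randomized, whereas our guarantee is deterministic and holds for arbitrary energy arrivals.

## II. System Model

Time is slotted. Slot boundaries are aligned until Section V, but the slot counters of the two nodes differ by an unknown amount. Clocks do not drift, and there is no interference from other nodes.

A *schedule* is a nonempty periodic set $A\subseteq\mathbb Z$ of *on* slots. Its duty cycle $\mu(A)$ is its density. The *latency* $L(A,B)$ is the least $L$ such that, for all integers $y_1,y_2$,
$$
y_1+t\in A\ \text{ and }\ y_2+t\in B\quad\text{for some } t\in\{0,\dots,L-1\}. \tag{1}
$$
It is infinite if there is no such $L$. Here $y_1,y_2$ are the local times at which the nodes come into range.

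A *protocol* with cap $\bar\delta$ assigns to each budget $\delta\in(0,\bar\delta]$ a schedule $A_\delta$ with $\mu(A_\delta)\le\delta$. As in [3]–[6], a schedule does not depend on the identity of the node. The quantity of interest is
$$
C(\bar\delta)=\inf_{\text{protocols}}\ \ \sup_{\delta_1,\delta_2\le\bar\delta}\ \delta_1\delta_2\,L(A_{\delta_1},A_{\delta_2}). \tag{2}
$$

Intervals are sets of integers unless time is continuous. The expectation of a periodic function refers to an argument that is uniform over a period.

Lemma 1 is the standard counting bound (cf. [2], [10]). It gives $C(\bar\delta)\ge1$.

**Lemma 1.** *If $L(A,B)\le L$, then every interval of length $L$ contains at least $1/\mu(B)$ points of $A$. Hence $L\ge 1/(\mu(A)\mu(B))$.*

*Proof.* Fix $y_1$. The number of $t$ satisfying (1) is at least $1$, and its expectation over $y_2$ is $\mu(B)\,|A\cap[y_1,y_1+L)|$. This proves the first claim. Averaging over $y_1$ proves the second. ∎

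## III. OPTIMAL PROTOCOL FOR ALIGNED SLOTS

We use two published results.

- **Singer [14].** For a prime power $q$ and $M=q^2+q+1$, there are integers $x_1,\dots,x_{q+1}$ such that every nonzero residue modulo $M$ is a difference $x_i-x_j$.
- **Baker, Harman and Pintz [15].** There is $c_0>0$ such that, for all large $x$, the interval $(x,\,x+x^{21/40}]$ contains at least $c_0x^{21/40}/\ln x$ primes.

*Protocol* $\mathsf{SP}$ *(Singer–prime):* All nodes use the same $q$. Let $r=q+2$.

*Step 1:* Add the offset $x_0=x_1$. Now every residue modulo $M$, including zero, equals $x_i-x_j$ for some $i\ne j$ in $\{0,\dots,r-1\}$.

*Step 2:* Put the $n$th prime in class $n \bmod r$. Any $r$ consecutive primes contain exactly one prime from each class.

*Step 3:* A node with budget $\delta$ takes the first $r$ primes exceeding $r/(M\delta)$. With $p_i$ the one in class $i$, it uses
$$
A_\delta=\bigcup_{i=0}^{r-1}\big(x_i+Mp_i\mathbb Z\big). \tag{3}
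$$

Since $\sum_i 1/(Mp_i)\le\delta$, the budget is respected. Moreover, every interval $I$ satisfies
$$
|A_\delta\cap I|\le\delta|I|+r. \tag{4}
$$

Lemma 2 bounds the latency whether or not the two budgets are equal.

**Lemma 2.** *Let $A$ and $A'$ have the form (3), each built from $r$ consecutive primes, $(p_i)$ and $(p'_j)$ respectively. Then $L(A,A')\le M\max_ip_i\,\max_jp'_j$.*

*Proof.* Given $y_1,y_2$, choose $i\ne j$ with $x_i-x_j\equiv y_1-y_2\pmod M$. It suffices to solve
$$
t\equiv x_i-y_1 \pmod{Mp_i},\qquad t\equiv x_j-y_2\pmod{Mp'_j}.
$$
The primes $p_i$ and $p'_j$ lie in different classes, so they are distinct. The two moduli therefore have greatest common divisor $M$, and the right-hand sides agree modulo $M$. By the Chinese remainder theorem, there is a solution with $0\le t<Mp_ip'_j$. ∎

It remains to choose $q$. A larger $q$ wastes less energy, but spreads the $r$ primes further apart.

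**Theorem 1.** *For all sufficiently small $\bar\delta$, protocol $\mathsf{SP}$ with a suitable $q$ satisfies*
$$
L(A_{\delta_1},A_{\delta_2})\le\frac{1+8\bar\delta^{19/59}}{\delta_1\delta_2}\qquad\text{for all }\delta_1,\delta_2\in(0,\bar\delta].
$$
*In particular, $C(\bar\delta)\to1$ as $\bar\delta\to0$.*

*Proof.* Let $\xi=\bar\delta^{19/59}$, and choose a prime $q\in[1/\xi,2/\xi]$ by Bertrand's postulate. For $\delta\le\bar\delta$, put $x=r/(M\delta)$. As $r/M\ge1/q$,
$$
x\ge \frac1{q\bar\delta}\ge\tfrac12\,\bar\delta^{-40/59}.
$$
The function $x^{21/40}/\ln x$ is increasing for large $x$. On this range it is therefore at least a constant times $\bar\delta^{-21/59}/\ln(1/\bar\delta)$, whereas $r=O(\bar\delta^{-19/59})$. So, for small $\bar\delta$, [15] shows that all primes chosen in Step 3 are at most
$$
x(1+x^{-19/40})\le x(1+2\xi).
$$
Also, $r^2/M=1+(3q+3)/M\le1+3/q$. By Lemma 2,
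$$
\delta_1\delta_2\,L(A_{\delta_1},A_{\delta_2})\le\frac{r^2}{M}(1+2\xi)^2\le(1+3\xi)(1+2\xi)^2\le1+8\xi
$$
for small $\xi$. ∎

*Discussion:* The nodes share only an upper bound on the budgets, and the ratio $\delta_1/\delta_2$ is unrestricted. The result of [15] is needed only for the rate. For fixed $q$, the prime number theorem shows that the factor tends to at most $r^2/M$, which already gives $C(\bar\delta)\to1$.

## IV. LOWER BOUND FOR UNKNOWN DUTY CYCLES

Let $\delta=1/q$, with $q$ a power of two, and consider the budgets $\delta$ and $\delta/4$. Each pair of budgets, taken alone, can be served with factor $1+O(\delta)$. For the two equal pairs, use Singer sets of orders $q$ and $4q$. For the unequal pair, use $q\mathbb Z$ and $\{0,\dots,q-1\}+4q^2\mathbb Z$, which have latency $4q^2$. We now show that one protocol cannot do this for all three pairs.

For a schedule $X$ with $L(X,X)\le L$, define
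$$
m_X(y,u)=\big|\{t\in[y,y+L):\ t\in X,\ t+u\in X\}\big|.
$$
By (1), $m_X(y,u)\ge1$ for all $y,u$. Lemma 3 says that a nearly optimal schedule seldom repeats a short difference.

**Lemma 3.** *Let $\mu(X)\le\delta$ and $L(X,X)\le L$, where $L=(1+\epsilon)/\delta^2$ is an integer. For an integer $h\ge1$, let*
$$
R_X(y)=\sum_{|u|\le hL}\big(m_X(y,u)-1\big).
$$
*Then $\mathbf E\,\min\{R_X(y)/L,\,1\}\le(6h+8)\epsilon$.*

The proof is in Appendix A.

**Theorem 2.** *Let $\delta\le1/8$, $\mu(A)\le\delta$ and $\mu(B)\le\delta/4$. Then*
$$
\max\Big\{\delta^2L(A,A),\ \frac{\delta^2}{4}L(A,B),\ \frac{\delta^2}{16}L(B,B)\Big\}\ \ge\ 1+10^{-6}\delta^{2/3}-\delta^2 .
$$
*Hence $C(\bar\delta)\ge1+\Omega(\bar\delta^{2/3})$ as $\bar\delta\to0$.*

*Idea:* Regard the *on* slots of $A$ in one window as points, and the shifts of $B$ as lines. The bound on $L(B,B)$ puts almost every pair of points on exactly one line. The bound on $L(A,B)$ allows only a few lines through a typical point to contain a second point. A large linear space cannot have so few lines through each point.

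*Proof.* We may assume that the three latencies are finite. Let $L$ be the least integer with
$$
L(A,A)\le L,\qquad L(A,B)\le4L,\qquad L(B,B)\le16L.
$$
Write $L=(1+\epsilon)/\delta^2$, where $\epsilon\ge0$ by Lemma 1. The maximum in the theorem exceeds $(L-1)\delta^2$, so it suffices to prove $\epsilon\ge10^{-6}\delta^{2/3}$. We may therefore assume $\epsilon\le10^{-6}$.

We apply Lemma 3 to $A$ with window length $L$ and $h=4$. We apply it to $B$ with budget $\delta/4$, window length $16L$ and $h=1$. The value of $\epsilon$ is the same in both cases, and $m_A,R_A,m_B,R_B$ refer to these parameters.

*Step 1: Choosing the points.* Let $W=[s,s+4L)$, $V=A\cap W$ and $k=|V|$. Lemma 1 gives $k\ge4/\delta$ for every $s$, while $\mathbf E[k\delta/4-1]\le\epsilon$. By Lemma 3, we can fix $s$ so that
$$
\Big(\frac{k\delta}4-1\Big)+\sum_{j=0}^3\min\Big\{\frac{R_A(s+jL)}L,\,1\Big\}\le\epsilon+4\cdot32\epsilon<1 .
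$$
All terms are nonnegative. Hence
$$
0\le\frac{k\delta}{4}-1\le129\epsilon,\qquad \sum_{j=0}^3R_A(s+jL)\le129\epsilon L. \tag{5}
$$
In particular, $32\le k\le8/\delta$ and $L\le k^2/8$.

*Step 2: Choosing the lines.* For an integer $z$ and each $d\in D=[z,z+16L)$, define the *line*
$$
S_d=\{a\in V:\ a+d\in B\}.
$$
Lines with different indices are counted as different. Every line is nonempty, because $L(A,B)\le4L$. Two distinct points $a,a'\in V$ lie together on exactly $m_B(a+z,a'-a)\ge1$ lines. Call the pair *bad* if it lies on more than one line. We bound three nonnegative quantities in expectation over $z$.

First, let $Z_1=\sum_{d\in D}(|S_d|-1)$. By (5),
$$
\mathbf E Z_1=16L\,(k\mu(B)-1)\le2064\,\epsilon L .
$$

Second, let $Z_2$ be the number of ordered bad pairs. A pair with difference $u$ is bad with probability $b(u)=\Pr_y[m_B(y,u)\ge2]$. By Lemma 3,
$$
\sum_{|u|\le16L}b(u)\le\mathbf E\min\{R_B(y),\,32L+1\}\le48L\cdot14\epsilon=672\,\epsilon L .
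$$
Pairs in $V$ have $|u|<4L$, and the number of ordered pairs with difference $u$ is at most
$$
\sum_{j=0}^3m_A(s+jL,u)=4+\sum_{j=0}^3\big(m_A(s+jL,u)-1\big).
$$
Using $b(u)\le1$ on the last sum, together with (5),
$$
\mathbf E Z_2\le4\cdot672\,\epsilon L+129\,\epsilon L=2817\,\epsilon L .
$$

Third, let $K=[s+z,s+z+20L)$ and $Z_3=|B\cap K|-5/\delta$. By Lemma 1, every interval of length $4L$ contains at least $1/\delta$ points of $B$. Thus $Z_3\ge0$. Also,
$$
\mathbf EZ_3\le20L\cdot\frac\delta4-\frac5\delta=\frac{5\epsilon}\delta .
$$

By Markov's inequality, we can fix $z$ so that each $Z_i$ is at most four times the stated bound on its expectation.

*Step 3: No line is too large.* We have $Z_3\le1/\delta$, so $|B\cap K|\le6/\delta$. For $d\in D$, the interval $W+d$ lies in $K$. The rest of $K$ consists of at most two intervals of total length $16L$, so it contains three disjoint intervals of length $4L$. These hold at least $3/\delta$ points of $B$. Therefore
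$$
|S_d|\le|B\cap(W+d)|\le3/\delta\le3k/4. \tag{6}
$$

*Step 4: Extracting a linear space.* For $a\in V$, let $\deg(a)$ be the number of lines through $a$ that have at least two points. Let $\operatorname{bad}(a)$ be the number of points that form a bad pair with $a$. Since $|S_d|\le2(|S_d|-1)$ when $|S_d|\ge2$,
$$
\sum_{a\in V}\big(\deg(a)+\operatorname{bad}(a)\big)\le2Z_1+Z_2\le27780\,\epsilon L\le3500\,\epsilon k^2 .
$$
Put $\Delta=28000\,\epsilon k$, so that $\Delta\le0.028k$. The set $V'$ of points with $\deg(a)+\operatorname{bad}(a)\le\Delta$ has at least $7k/8$ elements.

Choose distinct $a_1,a_2\in V'$ that do not form a bad pair. Then choose $a_3\in V'$ that is off their common line and forms no bad pair with either of them. This is possible by (6), because $7k/8-3k/4-2\Delta>0$. Extend these three points to a maximal set $P\subseteq V'$ with no bad pair. Maximality gives
$$
|P|(\Delta+1)\ge7k/8. \tag{7}
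$$

Any two points of $P$ lie on exactly one line, and no line contains all of $P$. We now use the classical counting argument for such configurations [16].

Given a line $S_d$, pick $a\in P\setminus S_d$. The lines joining $a$ to the points of $S_d\cap P$ are all different, since otherwise two of those points would form a bad pair. Hence $|S_d\cap P|\le\deg(a)\le\Delta$. At most $\Delta$ lines through $a_1$ cover $P$, so $|P|\le\Delta^2$, and in particular $\Delta\ge1$.

With (7), this gives $2\Delta^3\ge7k/8$. Since $k\le8/\delta$,
$$
\epsilon=\frac{\Delta}{28000\,k}\ge\frac{(7/16)^{1/3}}{28000}\,k^{-2/3}\ge10^{-6}\delta^{2/3}. \qquad ∎
$$

*Discussion:* Theorems 1 and 2 show that the loss from not knowing the other duty cycle vanishes polynomially. It vanishes more slowly than the $O(\delta)$ loss of a Singer set. We have not optimized the numerical constant in Theorem 2.

## V. UNALIGNED SLOTS AND SLOTLESS RADIOS

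In this section, time is continuous, schedules are periodic, and the clock offset is any real number. The latency is the supremum, over offsets, of the longest time between consecutive meetings.

The first-order lower bounds follow by averaging, as in [9], [10]. Take the offset uniform over the period of node 2. Suppose the expected number of meetings in $[0,T]$ is at most $\lambda T+O(1)$. Then the latency is at least $1/\lambda$, because latency $L$ forces at least $T/L-1$ meetings for every offset.

### A. Unaligned slots

Each wake-up lasts one time unit, and the duty cycle is the rate of wake-ups. Fix $\theta\in[0,1/2]$. Two wake-ups meet if they overlap for at least $\theta$, that is, if their start times differ by at most $1-\theta$. Let $g=2(1-\theta)$.

**Theorem 3.** *Any schedules with budgets $\delta_1,\delta_2$ have latency at least $1/(g\delta_1\delta_2)$. For small $\bar\delta$, there is a protocol with latency at most $\big(1+O(\bar\delta^{19/59})\big)/(g\delta_1\delta_2)$ for all $\delta_1,\delta_2\le\bar\delta$.*

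*Proof.* A given wake-up of node 1 meets node 2 with probability at most $g\delta_2$. This gives the lower bound.

For the upper bound, use $\mathsf{SP}$ with cap $g\bar\delta$. A node with budget $\delta$ starts its wake-ups at the times $gt$, for $t\in A_{g\delta}$. They do not overlap each other, since $g\ge1$, and their rate is at most $\delta$. Every real offset is within $g/2$ of a multiple of $g$, so every common slot for the rounded offset yields a meeting. The latency is thus at most $g\,L(A_{g\delta_1},A_{g\delta_2})$, and Theorem 1 applies. ∎

As $\theta\to0$, the constant $1/g$ tends to $1/2$. This is the constant found in [9] for equal duty cycles.

### B. Slotless radios

In the model of [10], a node sends beacons of length $\omega$ for a fraction $\beta$ of the time and listens for a fraction $\gamma$. Its budget $\eta$ requires $\alpha\beta+\gamma\le\eta$, where $\alpha$ is the ratio of transmit power to receive power. A beacon is received if it lies entirely within a listening window of the other node.

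As in the basic bounds of [10], radios are ideal: switching is free, and sending does not block listening. The *two-way* latency is the larger of the latencies in the two directions. For the *one-way* latency, a reception in either direction counts as a meeting.

**Theorem 4.** *For every $\epsilon>0$ there are $\bar\eta>0$ and protocols such that, for all unknown budgets $\eta_1,\eta_2\le\bar\eta$,*
$$
L_{\text{two-way}}\le(1+\epsilon)\frac{4\alpha\omega}{\eta_1\eta_2},\qquad L_{\text{one-way}}\le(1+\epsilon)\frac{2\alpha\omega}{\eta_1\eta_2}.
$$
*Neither of the constants $4$ and $2$ can be lowered.*

*Proof.* The lower bounds are those of [10]. Node 2 receives beacons at expected rate at most $\beta_1\gamma_2/\omega$, and $\beta_i\gamma_i\le\eta_i^2/(4\alpha)$. Hence
$$
L_{\text{two-way}}\ge\frac{\omega}{\sqrt{\beta_1\gamma_2\,\beta_2\gamma_1}}\ge\frac{4\alpha\omega}{\eta_1\eta_2}.
$$
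Nodes with the same budget $\eta$ use the same schedule, so for them $L_{\text{one-way}}\ge\omega/(2\beta\gamma)\ge2\alpha\omega/\eta^2$.

For the upper bounds, let $\sigma=2\omega/\epsilon$. Use frames of length $\nu\sigma$, with $\nu=1$ for two-way and $\nu=2$ for one-way discovery. Split the primes alternately into two classes. A node with budget $\eta$ takes the least prime $p$ of the first class and the least prime $\ell$ of the second class with
$$
p\ge\frac{2\alpha\omega}{\nu\sigma\eta},\qquad \ell\ge\frac{2(\sigma+\omega)}{\nu\sigma\eta}.
$$
It sends a beacon at the start of every $p$th frame, and listens for time $\sigma+\omega$ from the start of every $\ell$th frame. Each activity uses at most half of the budget.

Suppose the frames of node 1 begin at phase $\phi\in[0,\nu\sigma)$ within the frames of node 2. If $\phi\le\sigma$, every beacon of node 1 that starts in a listening frame of node 2 is received. As $p_1\ne\ell_2$, this happens once in every $p_1\ell_2$ frames.

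For $\nu=1$, the phase condition holds in both directions. For $\nu=2$, it holds in at least one, since $\phi>\sigma$ implies that the reverse phase $2\sigma-\phi$ is less than $\sigma$. By the prime number theorem, uniformly as $\bar\eta\to0$,
$$
\nu\sigma p_1\ell_2=(1+o(1))\,\frac4\nu\Big(1+\frac\epsilon2\Big)\frac{\alpha\omega}{\eta_1\eta_2}.
$$
The same estimate holds for $\nu\sigma p_2\ell_1$. ∎

*Discussion:* The two-way constant is the one derived in [10] for devices that know each other's configuration. At small duty cycles, this knowledge is therefore not needed.

## VI. ONLINE ALGORITHM FOR ENERGY HARVESTING NODES

We return to aligned slots and let the budgets change at run time. Each node starts at local time $0$ with an empty battery. It harvests an arbitrary nonnegative amount of energy in each slot, learns this amount causally, and pays one unit for each *on* slot.

Fix $\epsilon\in(0,1]$ and a design range $[\rho_{\min},\bar\delta]$ of harvesting rates. Let $\kappa=1+8\bar\delta^{19/59}$ and $r$ be as in Section III, and put
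$$
G=\Big\lceil\frac{\kappa(1+\epsilon)^4}{\rho_{\min}^2}\Big\rceil,\qquad H=\Big\lceil\frac1\epsilon\max\Big\{G,\ \frac{2r}{\rho_{\min}}\Big\}\Big\rceil .
$$

The algorithm stores energy before spending it, as in save-and-transmit [17] and Accumulate&Dump [18]. In addition, it overlaps consecutive schedules, so that a change of duty cycle cannot interrupt a discovery in progress.

*Online algorithm* $\mathsf{EH}$*:* Epoch $n$ consists of the local slots $[nH,(n+1)H)$.

*Step 1:* During epoch $n$, store the harvested energy, up to $\bar\delta H$ units. Denote the stored amount by $\rho_nH$, and call $\rho_n$ the *rate* of the epoch.

*Step 2:* If $\rho_n\ge\rho_{\min}$, use this energy to run $A_\delta$, with $\delta=\rho_n/(1+\epsilon)^2$, throughout the slots $[(n+1)H,(n+2)H+G)$. Discard whatever part of it is not needed.

When two schedules are in force, the node is *on* if either one requires it.

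**Theorem 5.** *Algorithm $\mathsf{EH}$ never uses energy that it has not stored, and needs battery capacity at most $3\bar\delta H$. Suppose two nodes come into range, and their last completed epochs have rates $\rho,\rho'\ge\rho_{\min}$. Then they meet within $\kappa(1+\epsilon)^4/(\rho\rho')$ slots.*

*Conversely, under constant harvesting rates $\rho,\rho'$, no deterministic algorithm guarantees latency below $1/(\rho\rho')$ for all sufficiently large local times $y_1,y_2$.*

*Proof.* By (4) and $G\le\epsilon H$, Step 2 uses at most
$$
\frac{\rho_n(H+G)}{(1+\epsilon)^2}+r\le\frac{\rho_nH}{1+\epsilon}+\frac{\epsilon\rho_nH}{2}\le\rho_nH
$$
units. Since $G\le H$, the battery holds energy from at most three epochs at any time.

When the nodes come into range, the schedules for $\rho$ and $\rho'$ both remain in force for at least $G$ more slots. By Theorem 1, these schedules meet within $\kappa(1+\epsilon)^4/(\rho\rho')\le G$ slots.

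For the converse, suppose (1) holds for all $y_1,y_2\ge T_0$. Count the triples $(y_1,y_2,t)$ that satisfy (1) with $y_1,y_2\in[T_0,T_0+T)$. There are at least $T^2$ of them. By the energy constraints, there are at most $L(\rho T+O(1))(\rho'T+O(1))$. Letting $T\to\infty$ gives $L\ge1/(\rho\rho')$. ∎

*Discussion:* The guarantee holds at every encounter, including those just before a change of duty cycle. The price is a battery that grows as $\epsilon$ and $\rho_{\min}$ decrease.

## VII. NUMERICAL RESULTS

We evaluate the bound of Lemma 2 for $q=5$. Here $M=31$ and $r=7$, with offsets $0,0,1,3,8,12,18$.

For the budgets $1\%$, $0.1\%$ and $0.01\%$, we take the seven consecutive primes in $[17,41]$, $[211,241]$ and $[2239,2281]$. Each choice satisfies $\sum_i1/p_i\le M\delta$. U-Connect has duty cycle $(3p+1)/(2p^2)$ and latency bound $p_1p_2$. For the same budgets, it uses $p=151$, $1511$ and $15013$. The table lists $\delta_1\delta_2$ times the guaranteed latency.

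| $\delta_1$ | $\delta_2$ | U-Connect | $\mathsf{SP}$, $q=5$ |
|---|---|---|---|
| 1% | 1% | 2.28 | 5.21 |
| 0.1% | 0.1% | 2.28 | 1.80 |
| 0.1% | 0.01% | 2.27 | 1.70 |
| 0.01% | 0.01% | 2.25 | 1.61 |

At $1\%$ the seven primes are too far apart, and U-Connect is better. In the other three cases $\mathsf{SP}$ is better. Its factor tends to $49/31\approx1.58$ for this $q$, and the limit tends to $1$ as $q$ grows.

## VIII. Conclusions

We have determined the optimal constant in the worst-case latency of deterministic neighbor discovery when nodes choose their duty cycles independently. For aligned slots, the constant is $1$, and the loss at second order is strictly larger than when the duty cycles are known. The optimal constants for unaligned slots, slotless radios and harvesting nodes also follow.

Two questions remain open. The exponent of the second-order term is only known to lie between $19/59$ and $2/3$. Also, $\mathsf{SP}$ depends on the cap $\bar\delta$, and we do not know whether one fixed protocol can have a factor that tends to $1$.

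## Appendix A: Proof of Lemma 3

Define $f(y)=\delta\,|X\cap[y,y+L)|-1$. By Lemma 1, $f\ge0$ and $L\ge1/\delta^2$. Also, $\mathbf Ef=\delta\mu(X)L-1\le\epsilon$. Let
$$
F(y)=\frac1L\sum_{w\in[y-(h+1)L,\ y+(h+2)L)}f(w),
$$
so that $\mathbf EF\le(2h+3)\epsilon$.

For $v\in[0,L)$, the interval $U_v=[v-(h+1)L,\ v+(h+1)L)$ contains $[-hL,hL]$. Since $m_X(y,u)\ge1$ for all $u$,
$$
R_X(y)\le\sum_{u\in U_v}\big(m_X(y,u)-1\big)=\sum_{t\in X\cap[y,y+L)}|X\cap(t+U_v)|-(2h+2)L. \tag{8}
$$
Splitting $t+U_v$ into $2h+2$ intervals of length $L$ gives
$$
|X\cap(t+U_v)|=\frac1\delta\Big(2h+2+\sum_{j=-h-1}^{h}f(t+v+jL)\Big).
$$
As $v$ and $j$ vary, the arguments $t+v+jL$ are distinct, and they lie in the range of the sum defining $F(y)$. The average of $|X\cap(t+U_v)|$ over $v$ is therefore at most $(2h+2+F(y))/\delta$.

The sum over $t$ in (8) has $(1+f(y))/\delta$ terms. Averaging (8) over $v$ and using $1/\delta^2\le L$, we get
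$$
\frac{R_X(y)}L\le(1+f)(2h+2+F)-(2h+2)=(2h+2)f+F+fF,
$$
where $f$ and $F$ are evaluated at $y$.

If $f\le1$, the right side is at most $(2h+2)f+2F$. If $f>1$, then $(2h+2)f+2F>1$. In both cases,
$$
\min\{R_X(y)/L,\,1\}\le(2h+2)f+2F .
$$
Taking expectations gives $(2h+2)\epsilon+2(2h+3)\epsilon=(6h+8)\epsilon$. ∎
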